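# Past and future balls: a short proof of the conjugacy classification in Neretin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffer and Lederle classified the conjugacy classes of almost automorphisms of a regular tree, using orbital types and strand diagrams. We give a short, self-contained proof of the whole classification. The main point is that the reduced strand diagram of $g$ has an intrinsic description, in terms of the sets that become small balls under forward or backward iteration of $g$.

## 1. Introduction

Fix $d\ge2$ and $k\ge1$. Let $T$ be the rooted tree whose root has $k$ children and whose other vertices have $d$ children. Its group $\mathrm{AAut}(T)$ of almost automorphisms acts on $X=\partial T$. Every element $g$ is the product of an elliptic part $g_{\rm ell}$ and a hyperbolic part $g_{\rm hyp}$. Definitions are recalled in §2.

**Theorem** (Goffer–Lederle [GL, Proposition 3.10, Theorems 4.11 and 5.1]). *Let $g,h\in\mathrm{AAut}(T)$.*

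**(A)** *The elements $g$ and $h$ are conjugate if and only if $g_{\rm ell}$ is conjugate to $h_{\rm ell}$, $g_{\rm hyp}$ is conjugate to $h_{\rm hyp}$, and either both or neither of $g,h$ have support $X$.*

**(B)** *If $g$ and $h$ are elliptic, they are conjugate if and only if their orbital types are boundary equivalent.*

**(C)** *If $g$ and $h$ are hyperbolic, they are conjugate if and only if the $\ast$-reduced strand diagrams of revealing pairs for $g$ and $h$ are isomorphic, disregarding rotation systems.*

**The known proof.** The hard part is (C). The proof in [GL], the only one we know of, has five ingredients:

1. the revealing pairs and rollings of Brin [Br] and Salazar-Díaz [SD];
2. a recursive solution of the conjugacy equation, which moves a hyperbolic element into the Higman–Thompson group $V_{d,k}$;
3. the Belk–Matucci conjugacy theorem [BM], extended to $V_{d,k}$;
4. an induction over rollings that tracks rotation systems;
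5. the reconstruction of a revealing pair from a diagram with a normalised cocycle.

Related work on other groups [Ar, Ta] also follows the method of [BM].

**What is new.** Our proof uses none of these five ingredients and quotes no earlier conjugacy theorem. Revealing pairs enter only to match the statement of (C).

Call a set a *future ball* if its forward iterates are eventually balls of diameter tending to zero. Define *past balls* in the same way with backward iterates. These two families are forests, and gluing them gives a graph $\Gamma_g$. No choices are involved, so $\Gamma_g$ is a conjugacy invariant. Conversely, an equivariant isomorphism of these graphs directly defines a conjugator (§4). Finally, $\Gamma_g$ is the infinite cyclic cover of the $\ast$-reduced diagram with its free loops removed (§5).

As a by-product, (C) holds for a class of tree pairs that includes the revealing ones and is easier to construct. Uniqueness of the reduced diagram needs no confluence argument.

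**Borrowed ideas.** The orbit types in §3 are Higman's, and our tame pairs are his semi-normal forms ([Hi, §9], [BDR, §4]). Comparing past and future coordinates is the idea of the Mather invariant, which [BM] relates to strand diagrams for Thompson's group $F$. The lifting argument in (B) is that of Gawron, Nekrashevych and Sushchansky [GNS]. Part (A) rests on counting balls modulo $d-1$, as in [GL].

## 2. Definitions

### Almost automorphisms

A *ball* is the set of ends through a non-root vertex. We identify it with that vertex and write $\mathcal B$ for the set of balls. In the usual metric on $X$, only finitely many balls have diameter above any given positive bound.

A *similarity* is a bijection between two balls induced by an isomorphism of the rooted trees below them. A *local similarity* is a homeomorphism between open sets that is a similarity on some ball around each point. If its domain is compact, it is a similarity on all but finitely many balls in the domain. The group $\mathrm{AAut}(T)$ consists of the local similarities of $X$ onto itself.

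For invariant clopen sets $A,A'$, write $g|A\cong h|A'$ if some local similarity $a\colon A\to A'$ satisfies $ag=ha$.

A point is *stable* for $g$ if it has arbitrarily small neighbourhoods $U$ with $g^nU=U$ for some $n>0$. Let $E_g$ be the set of stable points and $Y_g=X\setminus E_g$. Both sets are $g$-invariant, and they are clopen by Lemma 2 below. The element $g_{\rm ell}$ equals $g$ on $E_g$, the element $g_{\rm hyp}$ equals $g$ on $Y_g$, and each is the identity elsewhere. We call $g$ *elliptic* if $E_g=X$, and *hyperbolic* if $g=g_{\rm hyp}\ne1$. The *support* is the closure of the set of moved points.

### Tree pairs

A *tree pair* for $g$ is a pair $(I,J)$ of finite sets of balls, each closed under passing to larger balls, such that
$$\varphi\colon \mathcal B\setminus I\to\mathcal B\setminus J,\qquad B\mapsto gB$$
is a well-defined bijection. Every $g$ has one, and $g$ is a similarity on each ball outside $I$.

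The sets $I,J$ are the non-root interior vertices of two finite complete subtrees $T_1,T_2$. The leaves of these trees are the maximal balls outside $I$ and outside $J$, respectively.

The pair is *revealing* if the following holds both for $(g,I,J)$ and for $(g^{-1},J,I)$:

> For every leaf $B$ of $T_1$ lying in $J$, there is $n\ge1$ such that $B,gB,\dots,g^{n-1}B$ are leaves of $T_1$ and $g^nB\subsetneq B$.

In the language of [GL], each component of $T_2\setminus T_1$ contains an attractor, and each component of $T_1\setminus T_2$ contains a repeller.

### Orbital types

An elliptic element has a tree pair $(I,I)$, again by Lemma 2. Its *orbital type* is the quotient of the rooted forest $\mathcal B\setminus I$ by $g$, with each orbit labelled by its size. Two labelled rooted forests are *boundary equivalent* if they become isomorphic after a finite ancestor-closed set of vertices is deleted from each.

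### Diagrams

A *diagram* is a finite directed graph with integer edge weights. Each vertex is a *split* (one edge in, $d$ out) or a *merge* ($d$ in, one out). *Free loops*, which have no vertices, are allowed.

An *isomorphism* is an isomorphism of directed graphs that preserves the weights up to a coboundary. This is "isomorphism up to rotation" in [GL]. We omit rotation systems, which order the edges at each vertex.

Given a tree pair, form a graph $G$. Its vertices are the balls that are vertices of $T_1$ or $T_2$ and do not lie in $I\cap J$. It has:

- an edge of weight $0$ from each $B\in I\setminus J$ to each child of $B$;
- an edge of weight $0$ to each $B\in J\setminus I$ from each child of $B$;
- an edge of weight $1$, called a *step*, from each leaf $B$ of $T_1$ to $gB$.

Each vertex is exactly one of the following: a member of $I\setminus J$, a child of a member of $J\setminus I$, or a leaf of $T_1$. This determines its out-degree, and its in-degree is found symmetrically. So $I\setminus J$ consists of splits, $J\setminus I$ consists of merges, and every other vertex has one edge in and one out. Erasing these other vertices and adding up weights gives the *basic diagram*.

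This is the diagram of [GL, §2.3.1]. There, disjoint copies of $T_1$ and $T_2$, without the interior of $T_1\cap T_2$, are joined in two ways. The steps have weight $0$, and an edge of weight $1$ runs from the second copy of each leaf of $T_1\cap T_2$ to the first. Adding the coboundary of the indicator function of the second copy exchanges these two weights. Contracting the edges of the second kind then gives $G$.

There are three reductions.

- **Type I$^\ast$.** Suppose $d$ edges of the same weight $w$ run from a split to a merge. Delete these edges and both vertices. Fuse the edge entering the split with the edge leaving the merge, giving the new edge the sum of their weights and $w$.
- **Type II** applies only to an edge from a merge to a split. We shall never meet such an edge.
- **Type III.** Replace $d$ free loops of equal weight by one of them.

A *$\ast$-reduced diagram* of a tree pair is obtained from its basic diagram by reducing until no reduction applies.

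The *cover* of a weighted graph without free loops has vertices $(v,n)$ with $n\in\mathbb Z$. An edge $u\to v$ of weight $w$ lifts to the edges $(u,n)\to(v,n+w)$. The *shift* is $(v,n)\mapsto(v,n-1)$.

A shift-equivariant isomorphism of covers has the form $(v,n)\mapsto(Fv,n+\beta(v))$, where $F$ is a graph isomorphism that changes the weights by the coboundary of $\beta$. Hence *diagrams without free loops are isomorphic if and only if their covers are equivariantly isomorphic.*

## 3. Orbits of balls

An orbit of the partial bijection $\varphi$ is a *cycle*, a bi-infinite *line*, a *forward ray*, a *backward ray*, or a finite *segment*. First terms of orbits are the members of $J$, and last terms are the members of $I$. Call the tree pair *tame* if every segment has only one term.

**Lemma 1.** *Every element has a tame pair. Every revealing pair is tame.*

*Proof.* Take any tree pair, and let $S$ be the set of balls on segments. It is finite, since each segment starts in $J$. A ball lies outside $S$ exactly when all positive powers, or all negative powers, of $\varphi$ are defined at it. This property passes to subballs. Therefore $(I\cup S,J\cup S)$ is a tree pair, and it is tame.

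Now suppose a revealing pair has a segment with more than one term. Its first term $C$ lies in $J\setminus I$, so the leaf $B$ of $T_1$ containing $C$ lies in $J$. For some $n\geq1$, the map $\varphi^n$ is defined at $B$ and $\varphi^nB\subset B$. Then all positive powers of $\varphi$ are defined at all subballs of $B$, including $C$. This is a contradiction. ∎

From now on tree pairs are tame. Thus $J\setminus I$ is the set of first terms of forward rays, and $I\setminus J$ is the set of last terms of backward rays. Define the following families:

- $\mathcal P$, the balls on cycles;
- $\mathcal B^+$, the balls on forward rays or lines;
- $\mathcal B^-$, the balls on backward rays or lines;
- $\mathcal L=\mathcal B^+\cap\mathcal B^-$, the balls on lines.

Every ball outside the finite set $I\cap J$ belongs to $\mathcal P\cup\mathcal B^+\cup\mathcal B^-$.

**Lemma 2.**

(a) *If $B\in\mathcal B^\pm$, then $\operatorname{diam}g^nB\to0$ as $n\to\pm\infty$. Each of $\mathcal P,\mathcal B^+,\mathcal B^-$ is closed under taking subballs.*

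(b) *$E_g=\bigcup\mathcal P$ and $Y_g=\bigcup(\mathcal B^+\cup\mathcal B^-)$. In particular, $I=J$ if $g$ is elliptic.*

(c) *The maximal members of $\mathcal P$ are leaves of $T_1$ and are permuted by $g$. In particular, $E_g$ is clopen.*

*Proof.* (a) The balls on an infinite orbit are distinct, so they shrink. The iterates of their subballs shrink too, which proves the claims about $\mathcal B^\pm$. If $B$ lies on a cycle of length $p$, then $\varphi^p$ permutes the finitely many subballs of $B$ of each depth. So these also lie on cycles.

(b) By (a), points in a member of $\mathcal P$ are stable, and points in a member of $\mathcal B^\pm$ are not. Every point is of one of these kinds.

(c) A ball properly containing a maximal member of $\mathcal P$ lies neither in $\mathcal P$ nor, by (a), in $\mathcal B^\pm$. So it lies in $I$. Finally, $g$ permutes $\mathcal P$ and preserves inclusion. ∎

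Since conjugators preserve stability, we obtain:
$$g\text{ and }h\text{ are conjugate}\iff g|E_g\cong h|E_h\ \text{ and }\ g|Y_g\cong h|Y_h.\tag{1}$$

## 4. A complete invariant of $g|Y_g$

A set $U\subset X$ is a *future ball* if $g^nU$ is a ball for all large $n$ and $\operatorname{diam}g^nU\to0$ as $n\to\infty$. A *past ball* is a future ball of $g^{-1}$.

Write $\mathcal F^+$ and $\mathcal F^-$ for these two families, and put $Y^\pm=\bigcup\mathcal F^\pm$. We add a subscript $g$ when needed. The group $\mathbb Z$ acts freely on both families through powers of $g$. Each statement about the future has a counterpart for the past, obtained by replacing $(g,I,J)$ with $(g^{-1},J,I)$.

**Lemma 3.**

(a) *A set $U$ is a future ball if and only if $g^nU\in\mathcal B^+$ for all large $n$.*

(b) *If $g^nU\in\mathcal B^+$, then $g^n$ maps the future balls contained in $U$ bijectively onto the balls contained in $g^nU$.*

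(c) *Any two future balls are nested or disjoint, and each is properly contained in another.*

*Proof.* (a) Shrinking balls eventually avoid $I$ and cannot lie on a cycle. The converse is Lemma 2(a).

(b) Subballs of $g^nU$ lie in $\mathcal B^+$, so their preimages are future balls. Conversely, let $V\subset U$ be a future ball. Then $g^mV$ is a ball for some $m\ge n$. Since $g^{m-n}\colon g^nU\to g^mU$ is a similarity, $g^nV$ is a ball.

(c) For the first claim, apply a high power of $g$. For the second, let $P_n$ be the parent ball of $g^nU$, for large $n$. These balls shrink, so eventually $P_n\notin I$ and $gP_n=P_{n+1}$. Then $g^{-n}P_n$ is a future ball properly containing $U$. ∎

Thus $\mathcal F^\pm$ is a forest under inclusion, in which every member $U$ has $d$ children and a parent $p^\pm U$.

Call $U$ *two-sided* if it is both a past and a future ball, and the past balls contained in $U$ are the same as the future balls contained in $U$. Let $\mathcal N$ be the family of two-sided sets. It is $g$-invariant. A member of $\mathcal N$ has the same children in both forests, and they lie in $\mathcal N$.

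**Lemma 4.**

(a) *$\mathcal L\subset\mathcal N$. Moreover, $Y^+\cup Y^-=Y_g$ and $Y^+\cap Y^-=\bigcup\mathcal N$.*

(b) *The map $(B,n)\mapsto g^{-n}B$ gives bijections*
$$(J\setminus I)\times\mathbb Z\to\mathcal F^+\setminus\mathcal L,\qquad (I\setminus J)\times\mathbb Z\to\mathcal F^-\setminus\mathcal L .$$

(c) *Distinct members of one $g$-orbit in $\mathcal N$ are never nested. Every chain in $\mathcal N\setminus\mathcal L$ is finite, and every member of $\mathcal N$ lies in a maximal one.*

*Proof.* (a) The first claim is Lemma 3(b) with $n=0$. The second follows from Lemmas 2(b) and 3(a).

For the third, let $x\in Y^+$. For some $n\ge0$, the point $g^nx$ lies in a ball $B\in\mathcal B^+$. If $C$ is a small enough ball around $x$, then $\varphi^nC$ is defined and contained in $B$, so $C\in\mathcal B^+$. If also $x\in Y^-$, then all small balls around $x$ lie in $\mathcal L\subset\mathcal N$. The reverse inclusion is clear.

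(b) If $U\in\mathcal F^+$, the balls $g^nU$ eventually lie on a single line or a single forward ray. A line is a whole $g$-orbit, so the first case occurs exactly when $U\in\mathcal L$. In the second case, $U=g^{-n}B$ for a unique $n$, where $B\in J\setminus I$ is the first term of that ray.

(c) If $g^mU\subsetneq U$, then $g^{-mj}U\supset U$ for all $j\ge0$. This is impossible when the iterates of $U$ shrink in both directions. By (b), $\mathcal N\setminus\mathcal L$ consists of finitely many orbits, so its chains are finite. Ascending chains in $\mathcal L$ are finite because they consist of balls. ∎

Call a family $N$ *admissible* if $\mathcal L\subset N\subset\mathcal N$ and $N$ is $g$-invariant and closed under taking children. Both $\mathcal L$ and $\mathcal N$ are admissible. The maximal members of $N$ are its *tops*. A member of $N$ is a top exactly when its parent, in either forest, is outside $N$.

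Define a directed graph $\Gamma(N)$ on the disjoint union $(\mathcal F^-\setminus N)\sqcup(\mathcal F^+\setminus N)$. Its edges are
$$
\begin{array}{ll}
p^-U\to U&\text{for each }U\in\mathcal F^-\setminus N,\\
U\to p^+U&\text{for each }U\in\mathcal F^+\setminus N,\\
p^-U\to p^+U&\text{for each top }U\text{ of }N.
\end{array}
$$
The past vertices are splits and the future vertices are merges. No edge runs from a merge to a split. The element $g$ acts on this graph.

Put $\Gamma_g=\Gamma(\mathcal N)$. Its definition does not involve a tree pair.

*Example.* Let $d=k=2$, and define $g$ on binary sequences by $0w\mapsto00w$, $10w\mapsto01w$, $11w\mapsto1w$. Write $[u]$ for the ball with prefix $u$. The set $g^{-1}[0]=[0]\cup[10]$ is a future ball but not a ball. The graph $\Gamma_g$ is a ladder. One side consists of the splits $g^n[1]$, the other consists of the merges $g^n[0]$, and the rungs are the tops $g^n[10]$.

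**Proposition 5.** *For all $g,h\in\mathrm{AAut}(T)$, we have $g|Y_g\cong h|Y_h$ if and only if some isomorphism $\Gamma_g\to\Gamma_h$ intertwines $g$ and $h$.*

*Proof.* Let $a\colon Y_g\to Y_h$ be a local similarity with $ag=ha$. It maps small balls to small balls, and $h^n(aU)=a(g^nU)$. The same holds for $a^{-1}$. So $U\mapsto aU$ gives equivariant, inclusion-preserving bijections $\mathcal F_g^\pm\to\mathcal F_h^\pm$. These induce the required isomorphism.

Conversely, let $\alpha\colon\Gamma_g\to\Gamma_h$ be an equivariant isomorphism. It matches splits with splits and merges with merges. It also matches tops with tops, since these are the edges from splits to merges.

Choose one top $U$ in each $g$-orbit, and choose any isomorphism from the rooted $d$-ary tree below $U$ to the one below $\alpha U$. The actions on tops are free, so these choices extend equivariantly to all tops. Every two-sided set lies in exactly one top, by Lemmas 3(c) and 4(c). We have therefore extended $\alpha$ to equivariant isomorphisms of forests
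$$\alpha^\pm\colon\mathcal F_g^\pm\to\mathcal F_h^\pm$$
that restrict to the same bijection $\mathcal N_g\to\mathcal N_h$.

For $x\in Y_g^+$, define $a^+(x)$ by
$$\{a^+(x)\}=\bigcap\{\alpha^+U: x\in U\in\mathcal F_g^+\}.$$
To see that this makes sense, fix $U$ and take $n$ large. Lemma 3(b) identifies the trees below $U$ and $\alpha^+U$ with the trees of balls in $g^nU$ and $h^n\alpha^+U$. So $\alpha^+$ induces a similarity $\sigma$ between these two balls, and $a^+=h^{-n}\sigma g^n$ on $U$.

Thus $a^+\colon Y_g^+\to Y_h^+$ is a local similarity, whose inverse is constructed in the same way from $(\alpha^+)^{-1}$. Equivariance of $\alpha^+$ gives $a^+g=ha^+$. Define $a^-\colon Y_g^-\to Y_h^-$ likewise.

By Lemma 4(a), a point of $Y_g^+\cap Y_g^-$ lies in a two-sided set. Below that set $\alpha^+=\alpha^-$, so $a^+$ and $a^-$ agree at the point. Their inverses agree on $Y_h^+\cap Y_h^-$ for the same reason. Hence $a^+$ and $a^-$ glue to a local similarity $Y_g\to Y_h$ intertwining $g$ and $h$. ∎

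## 5. Reduction computes $\Gamma_g$

**Lemma 6.** *The free loops of the basic diagram of a tame pair are the cycles of maximal members of $\mathcal P$, weighted by their lengths. The cover of the rest of the diagram is $\Gamma(\mathcal L)$, with the shift acting as $g$.*

*Proof.* Every edge of $G$ other than a step starts at a split or ends at a merge. So a free loop consists of steps, and is a $\varphi$-cycle of leaves of $T_1$. A leaf of $T_1$ in $\mathcal P$ is maximal in $\mathcal P$, so Lemma 2(c) gives the first claim.

An edge of the diagram from a merge to a split would also consist of steps. It would trace a segment from $J\setminus I$ to $I\setminus J$, which tameness excludes.

In the cover of $G$, label $(B,n)$ by the set $g^{-n}B$. Steps preserve labels, and the shift acts on labels as $g$. By Lemma 4(b), the labels identify the splits and merges with those of $\Gamma(\mathcal L)$.

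Consider an edge of the diagram's cover that leaves a split $(B,n)$. In the cover of $G$ it begins with $(B,n)\to(C,n)$, where $C$ is a child of $B$. Put $U=g^{-n}C$. Since $B\in\mathcal B^-$, Lemma 3(b) shows that the $d$ edges leaving this split correspond in this way to the $d$ past children $U$ of $g^{-n}B$. The path continues by zero or more steps, keeping the label $U$, and then one of two things happens.

- It reaches a split. That split has label $U$, so $U\notin\mathcal L$. This is the edge $p^-U\to U$ of $\Gamma(\mathcal L)$.
- It enters a merge $(B',m)$ from a child $(C',m)$. Then $C\in\mathcal B^-$ and $C'\in\mathcal B^+$ lie on one $\varphi$-orbit, which must be a line. So $U$ is a top of $\mathcal L$. By Lemma 3(b), $g^{-m}B'=p^+U$. This is the edge $p^-U\to p^+U$ of $\Gamma(\mathcal L)$.

Thus the edges leaving splits correspond bijectively and equivariantly. In both graphs, all remaining edges join two merges. They correspond by the first case with time reversed. ∎

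**Lemma 7.** *Let $N$ be admissible, and let $D$ be a diagram without free loops whose cover is $\Gamma(N)$, with the shift acting as $g$. Any Type I$^\ast$ reduction of $D$ gives another such diagram, for an admissible family $N'\supsetneq N$. Such a reduction exists if and only if $N\ne\mathcal N$.*

*Proof.* A Type I$^\ast$ reduction corresponds to an orbit of pairs in $\Gamma(N)$, each consisting of a split and a merge joined by $d$ edges. These edges are $d$ tops of $N$. They are the past children of the split and the future children of the merge. So the split and the merge are two copies of the same set $U$, the union of these tops, and $U$ is two-sided. In particular $N\neq\mathcal N$.

The family $N'=N\cup\{g^nU:n\in\mathbb Z\}$ is admissible, and each $g^nU$ is a top of $N'$ by Lemma 4(c). The reduction deletes both copies of each $g^nU$ and puts in an edge $p^-(g^nU)\to p^+(g^nU)$. The result is exactly $\Gamma(N')$.

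Conversely, if $N\ne\mathcal N$, Lemma 4(c) gives a minimal member $U$ of $\mathcal N\setminus N$. Its $d$ children are tops of $N$, and they join the two copies of $U$. ∎

**Corollary 8.** *For any tame pair for $g$ and any order of reductions, the $\ast$-reduced diagram without its free loops has cover $\Gamma_g$, with the shift acting as $g$. Its free loops arise from those of the basic diagram by Type III reductions.*

*Proof.* By Lemmas 6 and 7, at every stage the part without free loops has cover $\Gamma(N)$ for some admissible $N$. So Type II never applies, and no new free loops appear. Each Type I$^\ast$ reduction removes two vertices from a finite graph, so these reductions stop. By Lemma 7 they stop at $N=\mathcal N$. ∎

## 6. Proof of the theorem

We use one counting fact:

> **(2)** Disjoint unions of $l\ge1$ balls and of $l'\ge1$ balls are locally similar if and only if $l\equiv l'\pmod{d-1}$.

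Indeed, replacing a ball by its children adds $d-1$ to the count, so congruent counts can be made equal. Conversely, a local similarity maps a fine enough subdivision of one union, ball by ball, onto a subdivision of the other.

### Part (C)

We prove it for arbitrary tame pairs. These include revealing pairs by Lemma 1.

By Corollary 8 and Proposition 5, the $\ast$-reduced diagrams without their free loops are isomorphic if and only if $g|Y_g\cong h|Y_h$.

Since $g$ is the identity on $E_g$, Lemma 6 gives one free loop of weight $1$ for each ball in a partition of $E_g$. Suppose there are $l$ of them. Type III reductions leave none if $l=0$. Otherwise, the number left is the member of $\{1,\dots,d-1\}$ congruent to $l$ modulo $d-1$.

By (2), the free loops of the two reduced diagrams therefore match if and only if $g|E_g\cong h|E_h$. Now apply (1). ∎

### Part (B)

Deleting a finite ancestor-closed set from the orbital type of $(I,I)$ is the same as passing to a larger tree pair $(I',I')$. Since orbits are finite, $I'$ can be made to contain any given finite set of balls. In particular, the boundary equivalence class does not depend on the pair.

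Suppose $h=aga^{-1}$. Enlarge $I$ so that $a$ is a similarity on every ball outside $I$. Then $a(\mathcal B\setminus I)$ is a cofinite, $h$-invariant family of balls, closed under taking subballs. It defines a tree pair for $h$, and $a$ induces an isomorphism of the orbital types.

Conversely, after enlarging both pairs, suppose $\theta$ is an isomorphism of the orbital types. We lift it to an equivariant isomorphism $\alpha$ of the two forests, working level by level from the roots.

For each orbit $O$, choose $B\in O$ and $B'\in\theta(O)$. If $B$ has a parent $P$ in the forest, choose $B'$ to be a child of $\alpha(P)$. This is possible because the parent map sends $\theta(O)$ onto the orbit of $\alpha(P)$. Put $\alpha(g^nB)=h^nB'$. Since $|O|=|\theta(O)|$, this is a well-defined bijection $O\to\theta(O)$, and it respects parents.

The resulting forest isomorphism induces an almost automorphism conjugating $g$ to $h$. ∎

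### Part (A)

The conditions are necessary, because conjugators preserve stable sets and supports. Suppose they hold.

The non-stable set of $g_{\rm hyp}$ is $Y_g$, and that of $h_{\rm hyp}$ is $Y_h$. Hence $g|Y_g\cong h|Y_h$. By (1), it remains to show that $g|E_g\cong h|E_h$.

If $g$ and $h$ both have support $X$, then $g_{\rm ell}$ and $h_{\rm ell}$ have supports $E_g$ and $E_h$. A conjugator between them restricts to the required map.

Otherwise, $g$ is the identity on some ball $B\subset E_g$, and $h$ is the identity on some ball in $E_h$. Write $+$ for the disjoint union of maps, acting on disjoint copies of their domains. Let $\iota$ be the identity map of $Y_g$. Since $Y_g$ and $Y_h$ are locally similar, conjugacy of the elliptic parts says that
$$g|E_g+\iota\ \cong\ h|E_h+\iota .$$
By (2), the disjoint union of $B$ and $d-1$ copies of $Y_g$ is locally similar to $B$. So $g|E_g+(d-1)\iota\cong g|E_g$, and likewise for $h$. Adding $d-2$ copies of $\iota$ to both sides of the display gives
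$$g|E_g\ \cong\ g|E_g+(d-1)\iota\ \cong\ h|E_h+(d-1)\iota\ \cong\ h|E_h .$$
This completes the proof. ∎

## Appendix: revealing pairs exist

The proof above does not need this known fact ([Br], [GL, Lemma 2.17]), but the original wording of (C) presupposes it. Here is a short proof using the rolling move of [SD].

Choose a tame pair minimising the number of maximal members of $J\setminus I$ plus the number of maximal members of $I\setminus J$. Let $B$ be a leaf of $T_1$ lying in $J$. It starts a forward ray, so there is a least $n\ge1$ for which $g^nB$ is not a leaf of $T_1$, and $g^nB\notin I$. Thus $g^nB$ lies properly inside a leaf $B'$ of $T_1$. Since $g^nB$ is a leaf of $T_2$, we have $B'\in J$.

Suppose $B'\ne B$, and put $K=\{C\in J:C\subset B\}$. Add $K,gK,\dots,g^{n-1}K$ to $I$, and add $gK,\dots,g^nK$ to $J$. This attaches matching subtrees at matching leaves, so it gives a tree pair. The new pair is tame, since the only change is that the first $n$ terms of some forward rays become one-term segments.

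The set $I\setminus J$ is unchanged. In $J\setminus I$, the family $K$ is replaced by $g^nK$, whose members lie inside $B'$. So $J\setminus I$ has one maximal member fewer, contradicting minimality.

Hence $B'=B$. By symmetry, the pair is revealing. ∎
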